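\documentclass[10pt,a4paper]{amsart}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\setenumerate[0]{label=(\roman*)}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemm}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}{Definition}
\newtheorem*{rmk}{Remark}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\Ccal}{\mathcal C}
\newcommand{\Wcal}{\mathcal W}
\newcommand{\mes}{\mathrm m}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Aff}{Aff}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\Supp}{supp}

\title[Random walks on nilmanifolds via fiberwise maxima]{Equidistribution of affine random walks on nilmanifolds via fiberwise maxima}
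\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
He, Lakrec and Lindenstrauss proved that quantitative equidistribution of an affine random walk lifts from a nilmanifold to a central torus extension, provided the relative spectral gap dominates the growth of the action on the fibers. We give a short, self-contained proof of their theorem in its full generality. It rests on two inequalities for a single norm, the integral over the base of the maximum along the fibers.
\end{abstract}

\maketitle

\section{Introduction}

This note concerns random walks by affine maps on a compact nilmanifold $X=N/\Lambda$. Here $N$ is a nilpotent Lie group, connected and simply connected, and $\Lambda$ is a lattice. The automorphisms of $N$ that map $\Lambda$ onto itself form a discrete group $\Aut(X)$. The affine group $\Aff(X)=\Aut(X)\ltimes N$ acts on $X$ by $(\gamma,v)\,w\Lambda=v\gamma(w)\Lambda$ and preserves the Haar probability measure $\mes_X$. We write $\theta(\gamma,v)=\gamma$ for the linear part.

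A Borel probability measure $\mu$ on $\Aff(X)$ drives a random walk whose law at time $n$, when started at $x$, is $\mu^{*n}*\delta_x$. Throughout, $\Gamma$ is the group generated by $\Supp(\theta_*\mu)$.

Bekka and Guivarc'h~\cite{BG} showed that a countable group of affine maps has a spectral gap on $X$ exactly when it has one on the maximal torus factor
\[p_X\colon X\to T_X=N/[N,N]\Lambda.\]
A spectral gap gives information about most starting points. To treat every starting point, He, Lakrec and Lindenstrauss~\cite{HLL} proved a theorem that carries equidistribution up one central extension at a time. Our purpose is to give a simpler proof of that theorem.

\subsection{Quantitative equidistribution}
The definitions in this subsection and the next come from~\cite{HLL}. Each nilmanifold is given a Riemannian distance, and its affine group a left-invariant Riemannian distance. For $0<\alpha\le1$, the H\"older space $\Ccal^{0,\alpha}(X)$ has the norm
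\[\norm{f}_{0,\alpha}=\norm{f}_\infty+\omega_\alpha(f),\qquad
\omega_\alpha(f)=\sup_{x\ne x'}\frac{\abs{f(x)-f(x')}}{d(x,x')^\alpha},\]
and two probability measures are compared by
\[\Wcal_\alpha(\nu,\eta)=\sup_{\norm{f}_{0,\alpha}\le1}\Bigl\lvert\int f\dd\nu-\int f\dd\eta\Bigr\rvert.\]
The characters of each torus are identified, once and for all, with integer vectors. A closed subgroup $L$ of a torus has \emph{height at most $h$} if the group $L^*$ of characters trivial on $L$ is generated by vectors of norm at most $h$.

\begin{defn}\label{df:QE}
Let $\lambda>0$. The walk satisfies \emph{$(\lambda,\alpha)$-quantitative equidistribution} if there is $C>1$ with the following property. Whenever $x\in X$, $t\in(0,\frac12)$ and an integer $n$ satisfy
\begin{equation}\label{eq:premise}
n\ge C\log\frac1t\qquad\text{and}\qquad \Wcal_\alpha(\mu^{*n}*\delta_x,\mes_X)>t,
\end{equation}
there are a point $x'$ with $d(x,x')\le e^{-\lambda n}$ and a proper closed subgroup $L\subset T_X$ of height at most $t^{-C}$ such that:
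\begin{itemize}
\item (\emph{linear version}, for $\mu$ supported on $\Aut(X)$) $L$ is $\Gamma$-invariant and contains $p_X(\Gamma x')$;
\item (\emph{affine version}) $L$ is $\theta(H')$-invariant and contains $p_X(H'x')-p_X(x')$, for some closed subgroup $H'\subset\Aff(X)$ with $d(g,H')\le e^{-\lambda n}$ for all $g\in\Supp(\mu)$.
\end{itemize}
\end{defn}

In~\cite{HLL} the affine version is formulated for finitely supported $\mu$. We shall not need this restriction. When the linear version holds, so does the affine one, with $H'=\Gamma$.

\subsection{Statement of the main result}
Let $Z\subset N$ be a closed connected central subgroup. Suppose that it is $\Gamma$-invariant and rational, the latter meaning that $Z\cap\Lambda$ is a lattice in $Z$. The walk then descends along
\[\pi\colon X\to Y=N/\Lambda Z.\]
Two exponents are attached to this extension. With $\theta_Z(g)=\theta(g)|_Z$, the growth of the action on the fibers is measured by
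\[\tau_Z(\mu)=\inf_{\kappa>0}\limsup_{m\to\infty}\frac1m\log\min\bigl\{\#A : A\subset\Aut(Z),\ \mu^{*m}\{\theta_Z\notin A\}\le e^{-\kappa m}\bigr\}.\]
Let $U_{X,Y}(\mu)$ be the operator $f\mapsto\int f\circ g^{-1}\dd\mu(g)$ on the orthogonal complement of $L^2(Y,\mes_Y)$ in $L^2(X,\mes_X)$. The relative spectral gap is measured by
\[\sigma_{X,Y}(\mu)=-\lim_{m\to\infty}\frac1m\log\norm{U_{X,Y}(\mu)^m}.\]
Finally, $\Lip_X(g)$ denotes the Lipschitz constant of $g$ on $X$.

\begin{thm}[{\cite[Theorem 1.1]{HLL}}]\label{thm:main}
With $\mu$, $Z$ and $Y$ as above, suppose that $\int\Lip_X(g)^\beta\dd\mu(g)<\infty$ for some $\beta>0$, and that
\begin{equation}\label{eq:gap}
\tau_Z(\mu)<2\sigma_{X,Y}(\mu).
\end{equation}
Let $0<\alpha\le\min\{1,\beta\}$ and $0<\lambda'<\lambda$. Then $(\lambda,\alpha)$-quantitative equidistribution of the walk on $Y$ implies $(\lambda',\alpha)$-quantitative equidistribution of the walk on $X$.
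\end{thm}

We prove this for each of the two versions of Definition~\ref{df:QE}.

\subsection{The torus and related work}
Applied along a tower of central extensions, Theorem~\ref{thm:main} reduces quantitative equidistribution to the case of a torus. That case originates with Bourgain, Furman, Lindenstrauss and Mozes~\cite{BFLM}; for the extensions to strongly irreducible linear and affine walks, see \cite{HS,HLLtorus} and \cite[Appendix~B]{HLL}. In this way~\cite{HLL} obtains equidistribution on Heisenberg nilmanifolds, among others. The same authors have announced a result for walks by automorphisms on two-step nilmanifolds~\cite{Lakrec}. Qualitative results on orbit closures and stationary measures, under semisimplicity assumptions, are due to Benoist and Quint~\cite{BQ} and to Frisch and Vigdorovich~\cite{FV}. None of these results is used below. We know of no earlier proof of Theorem~\ref{thm:main} other than the original one.

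\subsection{Idea of the proof}
Let $P$ be the Markov operator of the walk and let $f\ge0$ be a test function. We want to bound $\int P^mf\dd\eta$ knowing only that $\pi_*\eta$ is close to $\mes_Y$. At worst, $\eta$ sits in each fiber at the point where $P^mf$ is largest. So we use
\[y\longmapsto\max_{\pi^{-1}(y)}P^mf\]
as the test function on $Y$. It is as regular as $P^mf$, which lets us replace $\pi_*\eta$ by $\mes_Y$ (Lemma~\ref{lm:max}). What remains is to show that its Haar integral exceeds $\int f\dd\mes_X$ by an exponentially small amount (Lemma~\ref{lm:decay}). That statement involves neither $\eta$ nor the moment assumption.

The proof in~\cite[\S4]{HLL} instead extracts a test function on $Y$ by successive selections. Fej\'er approximation and pigeonholing first isolate one frequency (Lemmas~4.2 and~4.3 there). For a nonzero frequency, the walk is split into conditional averages, which are squared by two applications of Cauchy--Schwarz; the irregular ones are discarded by Markov's inequality, and one of the rest is selected (Lemma~4.5). The zero frequency has its own truncation and selection (Lemma~4.6). Taking the maximum first removes the selections, the truncations, the squaring and the division into cases. In particular, we never estimate the H\"older norm of a Fourier component or of a conditional average.

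We keep from \cite[Lemma~4.5]{HLL} the observation that explains~\eqref{eq:gap}: the walk spreads one frequency over essentially $e^{\tau_Z(\mu) m}$ orthogonal ones, at the cost of the square root of that number. The splitting of time in Section~\ref{sc:proof} also follows~\cite[\S5]{HLL}. Fourier expansion along a central torus is standard, see~\cite{GT}. Fiberwise extrema are a classical tool for lifting measures to extensions with \emph{contracting} fibers \cite[Chapter~1]{Bowen}, and norms that integrate a fiberwise quantity over the base are used for skew products in~\cite{Galatolo}. Our fibers are not contracted; it is the averaging over the walk that flattens $P^mf$ along most of them.

\section{The setup}\label{sc:setup}
From now on the hypotheses of Theorem~\ref{thm:main} on $\mu$, $Z$ and $\alpha$ are in force. Constants in $O(\cdot)$ depend only on $X$, $Z$, $\mu$, $\alpha$ and the chosen metrics and bases. For functions on $X$, $\norm{\cdot}_p$ is the norm of $L^p(X,\mes_X)$.

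\subsection{H\"older functions}
Put $Pf(x)=\int f(gx)\dd\mu(g)$, so that
\[\int f\dd(\mu^{*m}*\eta)=\int P^mf\dd\eta.\]
The operator $P$ does not increase $\norm{\cdot}_1$ or $\norm{\cdot}_\infty$. Since $\omega_\alpha(f\circ g)\le\Lip_X(g)^\alpha\omega_\alpha(f)$ and $\alpha\le\beta$,
\begin{equation}\label{eq:holder}
\norm{Pf}_{0,\alpha}\le M\norm{f}_{0,\alpha},\qquad M=1+\int\Lip_X(g)^\beta\dd\mu(g).
\end{equation}
On the orthogonal complement of $L^2(Y,\mes_Y)$, the operator $P^m$ is the adjoint of $U_{X,Y}(\mu)^m$, and hence has the same norm.

\subsection{The torus bundle}
There is $K\ge1$ such that
\begin{equation}\label{eq:lift}
\min_{x'\in\pi^{-1}(y')}d(x,x')\le K\,d(\pi(x),y')\qquad(x\in X,\ y'\in Y).
\end{equation}
Indeed, $\pi$ is a submersion of compact manifolds. Its differential is therefore invertible on the orthogonal complement of its kernel, with inverse of norm at most some $K$. Lifting a shortest path from $\pi(x)$ to $y'$ orthogonally to the fibers, starting at $x$, gives~\eqref{eq:lift}.

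The fibers of $\pi$ are the orbits of the torus $S=Z/(Z\cap\Lambda)$, which acts smoothly on $X$ by left translation and preserves $\mes_X$. We identify $S$ with $\R^r/\Z^r$ and write this action as $z\cdot x$. The support of $\mu$ lies in the open and closed subgroup
\[G=\{g\in\Aff(X):\theta(g)Z=Z\}.\]
For $g\in G$ we regard $\theta_Z(g)$ as a matrix in $\GL_r(\Z)$. As $Z$ is central,
\begin{equation}\label{eq:commute}
g(z\cdot x)=(\theta_Z(g)z)\cdot gx.
\end{equation}

For a row vector $a\in\Z^r$, let $\chi_a(z)=e^{2\pi i az}$. Say that a continuous function $u$ on $X$ has \emph{frequency $a$} if $u(z\cdot x)=\chi_a(z)u(x)$ for all $z$ and $x$. Then $\abs u$ is constant on fibers, and $u\circ g$ has frequency $a\theta_Z(g)$ by~\eqref{eq:commute}. By the $S$-invariance of $\mes_X$, functions of distinct frequencies are orthogonal, and those of nonzero frequency are orthogonal to $L^2(Y,\mes_Y)$.

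\section{The main argument}\label{sc:main}
The theorem will follow from the next inequality, which takes the place of \cite[Proposition~4.1]{HLL}.

\begin{prop}\label{pr:key}
There are $c>0$ and $C_0\ge1$ such that, for every Borel probability measure $\eta$ on $X$ and every $m\ge1$,
\[\Wcal_\alpha(\mu^{*m}*\eta,\mes_X)\le C_0\bigl(e^{-cm}+M^m\,\Wcal_\alpha(\pi_*\eta,\mes_Y)\bigr).\]
\end{prop}

\subsection{The fiberwise maximum}
For a continuous function $u$ on $X$, define a continuous function $u^\sharp$ on $Y$ and a norm $\norm u_\sharp$ by
\[u^\sharp(\pi(x))=\max_{z\in S}\abs{u(z\cdot x)},\qquad \norm u_\sharp=\int_Yu^\sharp\dd\mes_Y.\]
We have $\norm u_\sharp\le\norm u_\infty$, so the triangle inequality for $\norm{\cdot}_\sharp$ extends to uniformly convergent series. Moreover,
\begin{equation}\label{eq:pure}
\norm u_\sharp=\norm u_1\le\norm u_2\qquad\text{if $u$ has a frequency,}
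\end{equation}
because in that case $u^\sharp\circ\pi=\abs u$.

\begin{lemm}\label{lm:max}
For $u\in\Ccal^{0,\alpha}(X)$ and any Borel probability measure $\eta$ on $X$,
\[\int_X\abs u\dd\eta\le\norm u_\sharp+K\norm u_{0,\alpha}\,\Wcal_\alpha(\pi_*\eta,\mes_Y).\]
\end{lemm}

\begin{proof}
Given $y,y'\in Y$, choose $x$ above $y$ with $\abs{u(x)}=u^\sharp(y)$, and then $x'$ above $y'$ as in~\eqref{eq:lift}. We get
\[u^\sharp(y)-u^\sharp(y')\le\abs{u(x)}-\abs{u(x')}\le K^\alpha\omega_\alpha(u)\,d(y,y')^\alpha.\]
By symmetry, $\norm{u^\sharp}_{0,\alpha}\le K\norm u_{0,\alpha}$. Now use $\int\abs u\dd\eta\le\int u^\sharp\dd\pi_*\eta$ and the definition of $\Wcal_\alpha$.
\end{proof}

\subsection{Flattening along the fibers}

\begin{lemm}\label{lm:decay}
There is $c>0$ such that, for all $f\in\Ccal^{0,\alpha}(X)$ and $m\ge1$,
\[\norm{P^mf}_\sharp\le\norm f_1+O\bigl(e^{-cm}\norm f_{0,\alpha}\bigr).\]
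\end{lemm}

\begin{proof}
We may assume that $\norm f_{0,\alpha}=1$ and, since $\norm{P^mf}_\sharp\le1$, that $m$ is large. By~\eqref{eq:gap}, there are $\kappa>0$ and finite sets $A_m\subset\GL_r(\Z)$ such that, for all large $m$,
\begin{equation}\label{eq:Am}
\sqrt{\#A_m}\,\norm{U_{X,Y}(\mu)^m}\le e^{-\kappa m}
\qquad\text{and}\qquad
\mu^{*m}\{\theta_Z\notin A_m\}\le e^{-\kappa m}.
\end{equation}

The function $f_a(x)=\int_S\overline{\chi_a(z)}f(z\cdot x)\dd z$ has frequency $a$ and is bounded by $1$. Fix $a\ne0$ and sort the terms of $P^mf_a$ by frequency:
\[P^mf_a=\sum_{b\in\Z^r}u_b,\qquad u_b=\int_{\{g\,:\,a\theta_Z(g)=b\}}f_a\circ g\dd\mu^{*m}(g).\]
Here $u_b$ has frequency $b$ and $\norm{u_b}_\infty\le\mu^{*m}\{a\theta_Z=b\}$, so the series is orthogonal and converges uniformly. By \eqref{eq:pure}, Cauchy--Schwarz and~\eqref{eq:Am},
\begin{equation}\label{eq:onefreq}
\begin{aligned}
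\norm{P^mf_a}_\sharp&\le\sum_{b\in aA_m}\norm{u_b}_2+\sum_{b\notin aA_m}\norm{u_b}_\infty\\
&\le\sqrt{\#A_m}\,\norm{P^mf_a}_2+e^{-\kappa m}\le2e^{-\kappa m}.
\end{aligned}
\end{equation}
Also $P^mf_0$ has frequency $0$, so $\norm{P^mf_0}_\sharp=\norm{P^mf_0}_1\le\norm{f_0}_1\le\norm f_1$.

To sum over $a$, we smooth $f$ along the fibers. For $0<\delta<1$, let $\varphi$ be the uniform probability density on the cube $[-\delta/2,\delta/2]^r\subset S$. Then $\varphi*\varphi=\sum_aw_a\overline{\chi_a}$ with $w_a=(\int_S\varphi\chi_a)^2$. Thus $w_0=1$, and Parseval's identity gives $\sum_a\abs{w_a}=\int_S\varphi^2=\delta^{-r}$. Since $\varphi*\varphi$ is a probability density supported within $O(\delta)$ of $0$,
\[\sum_aw_af_a(x)=\int_S(\varphi*\varphi)(z)f(z\cdot x)\dd z=f(x)+O(\delta^\alpha)\]
uniformly in $x$. Apply $P^m$ and take norms. The bounds above yield
\[\norm{P^mf}_\sharp\le\norm f_1+2\delta^{-r}e^{-\kappa m}+O(\delta^\alpha).\]
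The choice $\delta=e^{-\kappa m/(r+\alpha)}$ proves the lemma with $c=\alpha\kappa/(r+\alpha)$.
\end{proof}

\subsection{Proof of the key proposition}

\begin{proof}[Proof of Proposition~\ref{pr:key}]
Let $f$ be real with $\norm f_{0,\alpha}\le1$, and let $F=1\pm f$, so that $F\ge0$ and $\norm F_{0,\alpha}\le2$. Lemma~\ref{lm:max} for $u=P^mF$, together with \eqref{eq:holder} and Lemma~\ref{lm:decay}, gives
\[\int F\dd(\mu^{*m}*\eta)\le\int F\dd\mes_X+O(e^{-cm})+2KM^m\,\Wcal_\alpha(\pi_*\eta,\mes_Y).\]
The constant $1$ cancels, and the two signs give the required bound for $f$. A complex test function is split into its real and imaginary parts.
\end{proof}

\section{Proof of the main theorem}\label{sc:proof}
It remains to apply Proposition~\ref{pr:key} to the last $O(\log\frac1t)$ steps of the walk, and to lift to $X$ the objects that Definition~\ref{df:QE} provides on $Y$.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
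Let $C_Y$ be the constant of Definition~\ref{df:QE} for the walk on $Y$. Suppose that $x$, $t$, $n$ satisfy~\eqref{eq:premise}, where $C$ will be taken large independently of $x$, $t$, $n$. Put $m=\lceil c^{-1}\log(2C_0/t)\rceil$, so that $C_0e^{-cm}\le t/2$. Since $t<\frac12$, there is $D\ge1$, depending only on $c$, $C_0$ and $M$, such that
\[m\le D\log\frac1t\qquad\text{and}\qquad\frac{t}{2C_0M^m}\ge t^D.\]
For $C\ge D+DC_Y$ we have $n-m\ge C_Y\log(t^{-D})>0$, and Proposition~\ref{pr:key} with $\eta=\mu^{*(n-m)}*\delta_x$ gives
\[\Wcal_\alpha(\mu^{*(n-m)}*\delta_{\pi(x)},\mes_Y)>t^D.\]
So the hypothesis on $Y$ applies at time $n-m$ with threshold $t^D$. It provides a point $y'$, a proper closed subgroup $L_Y\subset T_Y$ of height at most $t^{-DC_Y}$ and, in the affine version, a closed subgroup $H_Y\subset\Aff(Y)$. The distances that occur are at most
\[\varepsilon:=e^{-\lambda(n-m)}\le t^{(\lambda-\lambda')C-\lambda D}\,e^{-\lambda'n}.\]
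As $t<\frac12$, any fixed multiple of $\varepsilon$ is at most $e^{-\lambda'n}$ once $C$ is large. In particular, \eqref{eq:lift} gives $x'\in\pi^{-1}(y')$ with $d(x,x')\le K\varepsilon\le e^{-\lambda'n}$.

Let $\bar\pi\colon T_X\to T_Y$ be the surjective homomorphism with $\bar\pi\circ p_X=p_Y\circ\pi$. It is $\Gamma$-equivariant. Put $L=\bar\pi^{-1}(L_Y)$, a proper closed subgroup of $T_X$. Then $L^*$ is the image of $L_Y^*$ under the fixed linear map $\chi\mapsto\chi\circ\bar\pi$. Hence $L$ has height $O(t^{-DC_Y})$, which is at most $t^{-C}$ for large $C$.

In the linear version, $L_Y$ is $\Gamma$-invariant and contains $p_Y(\Gamma y')$. Therefore $L$ is $\Gamma$-invariant and contains $p_X(\Gamma x')$, as required.

In the affine version, let $q\colon G\to\Aff(Y)$ be the natural homomorphism. On identity components it is the quotient map $N\to N/Z$. For each $g\in\Supp(\mu)$, choose $h\in H_Y$ with $d(q(g),h)\le2\varepsilon$. By left invariance, $q(g)^{-1}h$ is within $2\varepsilon$ of the identity. For large $C$, a fixed smooth local section of $N\to N/Z$ through the identity therefore gives $v_g\in N$ with $q(v_g)=q(g)^{-1}h$ and $d(1,v_g)=O(\varepsilon)$. Thus
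\[q(gv_g)\in H_Y\qquad\text{and}\qquad d(g,gv_g)=d(1,v_g)\le e^{-\lambda'n}.\]
Let $H'$ be the closed subgroup generated by the elements $gv_g$. Then $\theta(H')=\Gamma$ and $q(H')\subset H_Y$. Since $L_Y$ is $\theta(H_Y)$-invariant and contains $p_Y(H_Yy')-p_Y(y')$, its preimage $L$ is $\theta(H')$-invariant and contains $p_X(H'x')-p_X(x')$.
\end{proof}

\end{document}
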